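# Deciding the Correctness of Skiplist Programs of Unbounded Size, Height and Concurrency

Claude

*Autonomous unpublished manuscript*

## Abstract

Sánchez and Sánchez showed that quantifier-free verification conditions for skiplists of arbitrary height are decidable. The invariants must still be written by hand, and concurrent skiplists were left for future work. We decide the correctness of the programs themselves, with no annotations.

Our first result concerns obstruction-free insert-only skiplists whose operations make boundedly many sweeps over the levels. The conjunction of memory safety, the skiplist shape and linearizability is decidable for all sizes, all heights and all numbers of threads at once.

Our second result allows arbitrary pointer updates, including removal and locks. Correctness and termination are decidable for all sizes and heights and any fixed number of concurrent operations, given a bound on the work per level other than list traversal.

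The second correctness problem is Ackermann-complete, and the first is at least as hard. Relaxing the main hypotheses gives undecidable problems.

## 1. Introduction

A skiplist [1] stores a set in a stack of sorted linked lists, each a sublist of the one below. Sánchez and Sánchez [2] gave a decision procedure for quantifier-free assertions about skiplists of arbitrary height, after treating bounded height in [3]. Their aim was to verify implementations, above all concurrent ones. Their procedure checks the steps of a proof whose invariants a person supplies. We ask whether correctness itself can be decided.

**Best previous results.**

- *Skiplists.* Abdulla, Jonsson and Trinh [4] verify several concurrent skiplists automatically, using a sound but incomplete abstraction. Patel, Shasha and Wies [5] verify lock-free skiplists of unbounded height by interactive proof. Neither method is a decision procedure.
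- *Unbounded heaps without invariants.* Decision procedures exist for single-pass list programs [6] and for memory safety of single-pass programs on forests [7]. Černý et al. [8] decide linearizability for a fixed number of operations on one singly linked list. These classes exclude skiplists, whose unboundedly many lists share nodes and whose programs keep unbounded arrays of pointers.
- *Unboundedly many threads.* Linearizability is undecidable in general, even for finite-state implementations [9]. It is decidable for objects such as queues and stacks when the shared memory is finite [10].

**New results.** To my knowledge, Theorems 1 and 2 below are the first decision procedures for the correctness of skiplist programs of unbounded height, even sequential ones. Theorem 1 also appears to be the first decidability result covering linearizability of a linked data structure with both the heap and the number of threads unbounded. Theorems 3 and 4 give lower bounds and undecidability results.

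Two facts drive the proofs. First, descending a level and being interrupted by an insertion have the same effect on a thread: more nodes appear. This monotonicity gives a well-quasi-order. Second, a correct obstruction-free implementation can itself produce every legal pattern of interference. Checking one thread against all legal interference is therefore exact.

We use rely–guarantee reasoning [11], crossing sequences [12], well-structured transition systems [13], and the view of list segments as counters [14]. A similar monotonicity makes products of modal logics with expanding domains decidable [15].

## 2. Model and theorems

### 2.1 Programs

Keys lie in D = ℚ ∪ {−∞, +∞} and can only be compared. A run uses levels 0,…,H, where H is arbitrary. A node x has a fixed key, a fixed height ht(x) ≤ H, and cells x.next[l] for l ≤ ht(x).

The sentinels head and tail have keys −∞ and +∞ and height H. The node tail plays the role of null and has no next cells. We write L_l for the set of nodes reachable from head on level l.

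A program has a finite, possibly nondeterministic control graph for each method. An *operation* is a call of a method with an argument k ∈ ℚ, and runs in its own thread. It has:

- a fresh node `me`, with key k and arbitrary height;
- finitely many pointer registers and level-indexed pointer arrays;
- a level cursor i, initially H.

The registers head, tail and me are read-only. Other registers, array entries and fresh cells initially hold tail. Booleans are coded by head and tail. Edges carry the following instructions:

- `p := q`, `p := A[i]`, `A[i] := p`;
- `assume φ`, where φ is a Boolean combination of pointer equalities, key comparisons, and comparisons of i with 0, H and ht(me);
- a read, write or compare-and-swap (CAS) of `q.next[i]`;
- the *moves* `up` and `down`, which change i by one;
- `return true`, `return false`, `fail`.

Steps of different operations interleave. A step *faults* if it executes `fail`, moves outside 0,…,H, or accesses a nonexistent cell.

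A run is *linearizable* [16] if its completed operations, and some of its pending ones, can each be assigned a moment in their execution so that, in this order, the results are those of a sequential set. Here insert and remove return whether they changed the set.

### 2.2 Unboundedly many threads

A program is *sweeping* if no strongly connected component of a control graph contains both an `up` and a `down`. This is a syntactic condition. It places no restriction on the code executed within a level.

Consider programs with methods insert and contains. Such insert-only skiplists serve as the in-memory tables of LevelDB and RocksDB, which record deletions by inserting tombstones. The following lock-free insert, in the style of RocksDB's, is sweeping.

```
insert(k):
  p := head
  for i = H downto 0:
      q := p.next[i]
      while key(q) < k: p := q; q := q.next[i]
      A[i] := p; B[i] := q
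  for i = 0 to ht(me):
      p := A[i]; q := B[i]
      loop:
          if i = 0 and key(q) = k: return false
          me.next[i] := q
          if CAS(p.next[i], q, me): break
          q := p.next[i]
          while key(q) < k: p := q; q := q.next[i]
  return true
```

A program is *correct* if every run from the empty skiplist, for every H and any number of operations, satisfies the following conditions.

- **(C1)** No step faults. An operation accesses x.next[l] only if x ∈ L_l or x is its own node.
- **(C2)** At all times, each level is a list from head to tail with strictly increasing keys, and L_{l+1} ⊆ L_l. The only change a step makes to any L_l is that an insert adds its own node.
- **(C3)** When an insert returns true, its node belongs to L_{ht(me)}.
- **(C4)** The run is linearizable.

Insert is *obstruction-free* if, from every reachable configuration, every pending insert can return by running alone.

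**Theorem 1.** There is an algorithm that halts on every sweeping program P with methods insert and contains. If it accepts, P is correct. If it rejects, P is incorrect or its insert is not obstruction-free. In particular, correctness is decidable for sweeping programs with obstruction-free insert.

### 2.3 Arbitrary updates

*Extended programs* also have a method remove. They need not be sweeping or satisfy (C1)–(C3). They may use:

- additional *level fields* x.f[l] for l ≤ ht(x), accessed at l = i, such as marks, locks and back pointers;
- *node fields* x.g, where those of head serve as shared variables;
- the test i ≤ ht(p);
- atomic sequences of instructions other than moves and returns.

The additional fields hold pointers, initially tail.

A *scan* is a self-loop carrying the atomic sequence

`assume φ; p := q; q := q.next[i]`.

The test φ may mention registers other than p, and the additional fields q.f[i] and q.g. The while loops above are scans. Other threads may run between iterations.

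A *series* is a maximal sequence of nonfaulting iterations of one scan that are consecutive among the steps of one operation. A run is *r-bounded* if:

- on each level, the number of series plus the number of other steps is at most r; and
- at most r steps write node fields.

This does not bound the length of traversals, the height, or the number of context switches.

A heap is a *skiplist* if each level l lists exactly the nodes of L_0 of height at least l, in strictly increasing key order from head to tail, and all additional fields of nodes in L_0 hold tail. A finite run from a skiplist is *good* if:

- it has no fault and is linearizable from the initial key set; and
- if no operation is pending at its end, the final heap is a skiplist whose key set is the outcome of such a linearization.

**Theorem 2.** Given an extended program and numbers n and r, consider all runs with at most n operations, from all skiplists of all heights. It is decidable whether:

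1. every finite r-bounded run is good;
2. there is an infinite r-bounded run;
3. every run is r-bounded.

Question 1 is Ackermann-complete.

The Ackermann class consists of the problems solvable in time Ack(f(m)), for input size m and some primitive recursive f. Completeness is under primitive recursive reductions [17].

If some bound r holds for all runs, question 3 lets us find it, and the verification is then unconditional. Pugh's sequential operations have such a bound. So does the insert above for each n, because each failed CAS of an operation is caused by a different insertion on that level.

By induction, the case n = 1 covers sequential executions of any length. General n covers executions made of bursts of at most n operations, separated by moments when none is pending.

### 2.4 Limits

**Theorem 3.** The problem of Theorem 1 is Ackermann-hard. So is question 1 of Theorem 2, even for one read-only operation making one downward sweep. The least height at which such an operation can fail has no primitive recursive bound in the program size.

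By contrast, the number of levels needed to check a verification condition in [2] is linear in the size of the formula.

**Theorem 4.** Each of the following is undecidable.

- (a) Correctness as in Theorem 1, with obstruction-freedom but without the sweeping condition.
- (b) Correctness of sweeping programs without obstruction-freedom.
- (c) Reachability of `fail` by a read-only method running on one level alongside unboundedly many of Harris's lock-free inserts and removes [18].
- (d) Question 1 of Theorem 2 without the bound r.
- (e) Question 1 of Theorem 2 if scans may also test i < ht(q).

All results assume sequential consistency. Algorithms that restart from the top after each conflict, or lock unboundedly many whole nodes, are covered only up to the bound r of Theorem 2. We do not determine the exact complexity of the problem in Theorem 1.

## 3. Machines with negative tests

Both decidability proofs reduce to one model. A *set machine* has finite control, finitely many registers over D, and finitely many variables holding finite subsets of D. Two read-only registers hold ±∞. Initially the other registers hold +∞ and the sets are empty. The machine can:

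- copy, guess and compare register values;
- add a register value to a set, or clear a set;
- execute `assume x ∉ X` or `assume X ∩ (x,y) = ∅`, where (x,y) is an open interval.

There is no positive membership test.

**Lemma 3.1.** Reachability of a control state is decidable for set machines. With one set variable, it is in the Ackermann class.

*Proof.* Write c ⪯ c′ if the two configurations have the same control state and some order automorphism π of D sends each register value of c to that of c′ and each set of c into that of c′.

If c ⪯ c′ and c′ → d′, then c → d for some d ⪯ d′. Indeed, take the same instruction and pull any guessed value back by π. Negative tests remain true on smaller sets. Hence a shortest run to the target has no positions s < t with c_s ⪯ c_t.

Encode a configuration by its control state and a word. The word lists the values held in registers or sets in increasing order, and labels each by the names of the variables holding it. An encoding has finitely many successor encodings, and they are computable.

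Suppose c and c′ have the same control state and the word of c is a subsequence of that of c′. Each register name occurs exactly once, so the embedding matches registers. It extends to an automorphism of D, so c ⪯ c′.

Explore the tree of encoded runs, cutting each branch at the first such pair. By Higman's lemma every branch is finite, so by König's lemma the tree is finite. It contains a shortest run to the target if one exists.

With one set variable, all letters without a register name are equal. An encoding then consists of a finite part and a vector counting these letters between consecutive register values. After t steps, all counts are at most t. We use the following bound from [19]. A sequence in {1,…,m} × ℕ^d has length at most Ackermannian in m + d if its t-th vector has entries at most t and no element is componentwise below a later one with the same finite part. This bounds the depth of the tree. ∎

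## 4. Proof of Theorem 1

### 4.1 Making the specification local

Consider the following condition on return values.

- **(R)** An insert returns false, or a contains returns true, only if L_0 then contains a node with key k other than the operation's own. A contains returns false only if L_0 had no node with key k when it was called.

A *violation* is a step that breaks (C1), (C2), (C3) or (R).

**Lemma 4.1.** A program without violations is correct. A correct program with obstruction-free insert has no violations.

*Proof.* Suppose there are no violations. Linearize each insert that adds its node to L_0 at that step. Its key was absent by (C2), and it cannot return false by (R). Every insert that returns true is of this kind, by (C3) and (C2). Linearize each contains that returns false at its call, and every remaining completed operation at its return. By (R), all results agree with the key set of L_0.

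Conversely, let the program be correct, with obstruction-free insert. By (C1) and (C2), an operation that has not linked its node has changed no cell that another operation accesses. Such an operation can therefore be deleted from a run.

Suppose an operation breaks the first half of (R). Stop the run there. No other insert of k has linked its node, so delete all of them. The resulting run reports k present although no other operation inserts k. This contradicts (C4).

Suppose a contains breaks the second half. Just before its call, run a new insert(k) alone to completion. By (C2) this insert cannot link its node, so the rest of the run is unaffected. Now contains(k) returns false after a completed insert(k), again contradicting (C4). ∎

We also need a local form of (C2). Suppose no violation has occurred, x ∈ L_l, and x.next[l] = y. Writing z ≠ y into this cell respects (C2) exactly when:

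- **(W)** the operation is an insert, z = me, l ≤ ht(me), key(x) < k < key(y), me.next[l] = y, and either l = 0 or me ∈ L_{l−1}.

Indeed, a sorted list is determined by its node set, so the write must add me. Since only one cell changes, it must place me between x and y. Sufficiency is immediate.

### 4.2 One operation suffices

The *open system* starts from the empty skiplist. It consists of one operation of P, called at an arbitrary moment, and an environment. An environment step does one of two things:

- It creates a node of height H whose key does not occur in L_0, and links it at its sorted position on level 0.
- It takes a node that it created and that lies in L_{l−1} ∖ L_l, and links it at its sorted position on level l.

**Lemma 4.2.** If P has a violation, so does the open system. The converse holds if insert is obstruction-free.

*Proof.* Take the first violation in a run of P, and let o be the operation committing it. Each earlier step of another operation either changes no cell that o may access or acts as an environment step. Giving the other nodes height H makes no difference, because o cannot test their heights and accessing their unlinked cells is a violation in either case. So o commits the same violation in the open system.

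Conversely, suppose that P has no violation and insert is obstruction-free. We imitate an arbitrary open run. Whenever the environment creates a node with key κ, call insert(κ) with height H. To imitate linking that node on level l, run this insert alone until it first changes one of the sets L_m, and then suspend it.

This is possible for the following reason. The insert has a solo run that returns. It cannot return false, by (R), since no other node of L_0 has key κ. It cannot return true before joining L_l, by (C3) and nesting. So it changes some L_m. Its node is currently linked on exactly the levels below l, so by (C2) the first change links it on level l.

The distinguished operation sees the same cells as in the open run and can take the same steps. Hence the open run has no violation. ∎

### 4.3 Removing the heap

In the open system, call every node other than me *foreign*, and identify foreign nodes with their keys. Let F_l be the set of foreign nodes in L_l. These sets grow with time, and F_{l+1} ⊆ F_l.

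An *observer* is a sweeping sequential program with an accepting state and no heap. Its registers and level-indexed arrays hold elements of D. It can copy, guess and compare values, move within 0,…,H, and test i = 0 and i = H. It also has three *observations*, which do not affect its state:

| Observation on level l | Intended meaning |
|---|---|
| present(x) | x ∈ F_l |
| absent(x) | x ∉ F_l |
| empty(x,y) | F_l ∩ (x,y) = ∅ |

A run is *consistent* if no present(κ) on a level l is followed, later and on a level at most l, by absent(κ) or by empty(x,y) with x < κ < y. Observations that are true in an open run are consistent.

**Lemma 4.3.** From P one can compute an observer that has a consistent accepting run if and only if the open system has a violation.

*Proof.* The observer guesses the method and k. It stores a pointer as a key and a bit distinguishing me from foreign nodes. In a first downward sweep it guesses ht(me) and records how each level compares with it. On level 0 it may observe present(k) and set a flag *early*. It then returns to level H and simulates the call.

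Its control state records whether me ∈ L_0 and whether me ∈ L_{ht(me)}. For each level l, its arrays record:

- the content of me.next[l], as long as me ∉ L_l;
- whether me ∈ L_l;
- whether me ∈ L_{l−1}.

The last entry is refreshed on each move from l−1 to l. It is accurate whenever i = l, because me can join L_{l−1} only while i = l−1.

This information suffices to simulate local instructions and accesses to unlinked cells of me. It also suffices to detect faults and violations of (C3). The remaining cases are handled as follows.

1. On an access to x.next[i], with x foreign and not a sentinel, the observer may observe absent(x) and declare a violation of (C1).

2. Otherwise it treats the accessed node x as linked and guesses the content y of the cell, with key(x) < key(y). It may choose y = me only if me ∈ L_i. If me ∈ L_i, it may not choose y with key(x) < k < key(y). It observes present for those of x and y that are foreign, and then empty(key(x), key(y)). These conditions say exactly that y is the successor of x in L_i. A read returns y. A write or CAS that changes the cell links me if (W) holds, and is declared a violation otherwise.

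3. If contains returns false and *early* is set, the observer declares a violation. If insert returns false or contains returns true, it declares a *tentative* violation.

After declaring a violation, the observer descends to level 0. If the violation is tentative, or if me ∈ L_0 held before it, the observer observes absent(k). Then it accepts. This observer is sweeping.

Given an open run ending in its first violation, the observer can follow it and make only true observations. In particular, the final absent(k) is true, either because (R) was broken or because L_0 has no duplicate keys.

Conversely, take a consistent accepting run. Just before each present(κ) on level l, let the environment link κ on those of the levels 0,…,l where it is missing, in increasing order. It does nothing else. Positive observations are then true by construction, and negative ones by consistency.

If me joins L_0 during the simulation, the final absent(k) ensures that the environment never creates key k. Thus all environment steps are legal. The same observation confirms a tentative violation. We obtain an open run with a violation. ∎

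### 4.4 Reordering the run by levels

**Lemma 4.4.** It is decidable whether an observer has a consistent accepting run for some H.

*Proof.* A run never re-enters a strongly connected component that it has left. Since the observer is sweeping, its number of changes of direction has a computable bound.

We may therefore assume that accepting runs consist of exactly s full sweeps, for a fixed odd s. Odd sweeps go from H to 0, and even sweeps from 0 to H. To turn early, the observer marks its level in an array, idles to the end of the sweep, and idles back to the mark. After accepting, it idles through the remaining sweeps.

Let *visit* (j,l) be the part of sweep j spent on level l. We construct a set machine that simulates the visits in the order

(1,H), …, (s,H), (1,H−1), …, (s,H−1), …, (1,0), …, (s,0).

It guesses when it has reached level 0, so it need not store H.

*Local states.* The array entries of level l are used only by visits (1,l),…,(s,l), in that order. The machine keeps them in registers, which it resets on each level.

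For each j, it stores the observer's control state and registers u_j at the upper end of the current visit. It guesses the corresponding data v_j at the lower end. It simulates odd visits from u_j to v_j and even visits from v_j to u_j, including any move that ends the visit. On passing to the next level it sets u_j := v_j.

On level H, it requires that u_1 is initial and that u_j = u_{j+1} for even j. On level 0, it requires that v_j = v_{j+1} for odd j < s and that v_s is accepting. These conditions say exactly that the visits join into an accepting run.

*Consistency.* A negative observation in visit (j,l) must be compared with the earlier positive observations on levels at least l. These are precisely the ones made:

- in a visit (j′,l′) with j′ < j and l′ ≥ l;
- in a visit (j,l′) with l′ > l, if j is odd;
- earlier in visit (j,l).

The machine has already simulated all of them. It uses sets X_1,…,X_s and a set W that it clears at the start of each visit. For present(x) in sweep j, it adds x to X_j and W. It tests a negative observation in sweep j against X_1,…,X_{j−1} and W, and also against X_j if j is odd. At that moment these sets contain exactly the keys of the observations listed above.

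So the machine can accept exactly when the observer has a consistent accepting run. Apply Lemma 3.1. ∎

The algorithm of Theorem 1 accepts P exactly when the open system has no violation. Lemmas 4.3 and 4.4 make this effective. Lemmas 4.1 and 4.2 give the two guarantees. ∎

## 5. Proof of Theorem 2

We cut a run into one bounded piece per level and check the pieces with a one-set machine. The lower bound is proved in Section 6.

Identify the initial nodes with their keys. The initial skiplist is then a chain of finite sets S_0 ⊇ … ⊇ S_H ⊇ {±∞}. Let ν_1,…,ν_n be the operations' own nodes, with keys k_1,…,k_n. We treat a call as a step on level H.

### Step 1: Grouping scan iterations

Take a finite r-bounded run. Call a step *relevant to l* if it is a step on level l outside any series, or if it writes a node field. There are at most 2r such steps, and they cut each series on level l into at most 2r+1 pieces.

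Move the iterations of each piece next to its first iteration. They cross only steps of other operations that write nothing they read, and they write nothing shared themselves. So the calls, returns, final configuration and r-boundedness are preserved.

The run is now a sequence of *blocks*, each a single step or an uninterrupted piece of a series. There are at most r(2r+1) blocks per level.

### Step 2: Slicing and gluing

Describe each block by an *event*. It records the operation, the edge, and the operation's *local state* (control state and registers) before and after the block. For a step outside a series, it also records every node accessed and every value read or written.

The *home* of an event is the level where it is executed. Calls, returns and steps that write node fields are *global*. The *slice* w_l is the subsequence consisting of the events with home l, the moves arriving at l, and all global events. Each event in it is tagged to say whether its home is l. The length of a slice is bounded in terms of n and r.

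Suppose we know S_l, the k_j, and how l compares with 0, H and each ht(ν_j). For an initial node x, the test l ≤ ht(x) means x ∈ S_l. We can therefore *replay* any candidate slice.

The replay maintains the cells, level fields and array entries of level l, all node fields, and the local states of the operations *present*. Initially all operations are present, uncalled, if l = H, and none are present otherwise. Events are treated as follows.

- For an event with home l, its operation must be present in the recorded state, and the block must be executable with the recorded values. Execute it. After a move, the operation is no longer present.
- For an arriving move, make the operation present in the recorded resulting state.
- For a global event with another home, apply its recorded writes to node fields.

A slice is *valid* if its replay succeeds. A family w_H,…,w_0 *matches* if:

- adjacent slices have the same subsequence of global events and moves between their two levels, ignoring tags; and
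- each global event has exactly one home.

**Claim A.** The matching families of valid slices are exactly the families of slices of runs.

The slices of a run are valid and match. Conversely, merge a matching family from the top down. Suppose w_H,…,w_{l+1} have been merged into a sequence u. The events that u shares with w_l occur in the same order in both. Before, between and after the shared events, put first the other events of u and then those of w_l. Continuing gives one sequence with the prescribed slices.

By induction, every prefix of this sequence is a run with three properties:

- Each operation is present exactly in the replay of its current level, with its true local state.
- Each replay holds the true cells, level fields and array entries of its level.
- Every replay holds the true node fields.

Indeed, the next event depends only on data held by its home replay, which certifies that it is executable. The three replay rules then preserve the three properties. This proves Claim A.

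### Step 3: Checking the specification by levels

Faults and the counts defining r-boundedness are visible in the slices. The linearizations, and their effect on the keys k_j, are determined by the calls and returns, the equalities among the k_j, and which k_j belong to S_0.

For I, J ⊆ {1,…,n}, say that level l *ends well for (I,J)* if two conditions hold after its replay. First, it is a strictly sorted list from head to tail with node set

(S_l ∖ {k_j : j ∈ J}) ∪ {ν_j : j ∈ I, ht(ν_j) ≥ l}.

Second, the additional level-l fields and the node fields of these nodes hold tail.

A linearization changes the key set only at k_1,…,k_n. Hence the final heap is a skiplist with a permitted key set exactly when, for some (I,J), every level ends well and

(S_0 ∖ {k_j : j ∈ J}) ∪ {k_j : j ∈ I}

is the outcome of a linearization.

### Step 4: Finitely many types

Given a candidate slice, let Z consist of ±∞, the k_j, and all keys recorded in the slice. A *gap* is an open interval between consecutive members of Z. The *type* of the slice over S_l consists of:

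- the slice with its keys replaced by placeholders;
- the comparisons of l with 0, H and the ht(ν_j);
- the order and equalities among the placeholders, the k_j and ±∞;
- which members of Z belong to S_l, and which gaps meet S_l.

There are finitely many types.

**Claim B.** The type determines, computably, whether the slice is valid. For a valid slice it also determines whether the level ends well for (I,J), and whether a given present operation can repeat a given scan forever after the replay.

Call the new nodes, and the initial nodes with keys in Z, *named*. The nodes of S_l in one gap form a chain. As long as the replay succeeds, it writes only to named nodes and stores only named nodes. So each chain is unmodified, and the only possible pointer into it from outside is the initial pointer to its first node.

A step outside a series cannot read that pointer in a successful replay, since its recorded values are named. A scan block starts and ends with p and q named, so it completely crosses each chain it enters. Its guard has the same value on all nodes of a chain, because their additional fields agree and they compare in the same way with named nodes.

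Thus shortening every chain to one node preserves validity and endless scanning. It also preserves ending well, since a list from head contains either the whole chain, in order, or none of it. After shortening, the type determines the structure up to order isomorphism. The properties can then be evaluated on one finite representative. This proves Claim B.

### Step 5: The machine

The machine has one set X. It guesses k_1,…,k_n and does the following on each level, from the top down.

1. It guesses a valid type and keys for its placeholders. It checks their order, and that the slice matches the previous slice, which it has retained.
2. It adds to X every member of Z that the type puts in S_l, including ±∞. It also adds a guessed point from each gap that the type declares nonempty.
3. It checks by negative tests that the other members of Z and the other gaps avoid X.

Its finite control checks that the level comparisons are coherent, that each global event gets exactly one home, and that the run is r-bounded. It also accumulates the information of Step 3, including the set of pairs (I,J) for which every level so far ends well.

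Given a complete computation, define S_l to be the value of X after level l. These sets are nested and realize the guessed types. By Claims A and B, the computation describes a real run.

Conversely, given a real run, guess its slices and choose the gap points from the real sets S_l. By nesting, X ⊆ S_l while level l is processed, so all negative tests succeed.

For question 1, let the machine accept when the described run is not good. It can be constructed in elementary time, so Lemma 3.1 gives the Ackermann upper bound.

For question 2, note that an infinite r-bounded run has only finitely many series and other steps. Eventually the heap is constant and some operation repeats one scan forever. So we look for a finite r-bounded run in which some operation's last step is a scan iteration that it can repeat forever from the final configuration. Claim B makes this checkable.

For question 3, a shortest run that is not r-bounded is (r+1)-bounded. Use the machine for r+1 and accept when some count exceeds r. ∎

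## 6. Lower bounds

### Proof of Theorem 3

An *incrementing counter machine* has increments, decrements of positive counters, and zero tests. Its counters may also increase spontaneously. It is Ackermann-hard to decide whether it can go from one given state to another with all counters zero at both ends. This is reachability for lossy counter machines [20], with runs read backwards.

We simulate such a machine by a read-only method M. Each counter is represented by two registers a and b, initially head. Its value is the number of nodes on the current level with keys in (key(a), key(b)]. The instructions become:

| Instruction | Code |
|---|---|
| increment | `b := b.next[i]; assume b ≠ tail` |
| decrement | `if a ≠ b then a := a.next[i]` |
| zero test | `assume a = b` |

After each instruction, M executes `assume i > 0; down`. In the target state, it executes `fail` if a = b for every counter. It never returns.

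Between instructions, a and b lie on the current level, with key(a) ≤ key(b) < +∞. Descending can only increase the counter values, and so can concurrent insertions. A decrement with a = b amounts to a spontaneous increase followed by a decrement. So a failing run of M gives the required run of the incrementing machine.

Conversely, suppose that machine has such a run with m instructions. Take H = m and a skiplist with m non-sentinel nodes, all of height H. Let M run alone and follow the same instructions. By induction its counter values never exceed those of the machine. Thus all zero tests succeed, and M fails.

The number of steps of M per level is linear in the size of the machine. This proves hardness for Theorem 2 with n = 1.

A failing run at height H simulates at most H instructions. A primitive recursive bound on the least failing height would therefore decide an Ackermann-hard problem in primitive recursive time, by trying all instruction sequences up to that length. So no such bound exists.

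For Theorem 1, take M as contains, together with the insert of Section 2.2. We check that this insert never commits the first violation. Until a violation occurs, the lists are nested and only grow. So the insert dereferences only linked cells and its own, and at each CAS we have p, q ∈ L_i and key(p) < k ≤ key(q).

Moreover key(q) ≠ k. On level 0 this is tested. On higher levels, me is the only node of L_0 with key k, and it is not yet in L_i. Thus every successful CAS satisfies (W), and the returns satisfy (C3) and (R).

Running alone, the insert fails at most one CAS per level, so it is obstruction-free. Sequential inserts can build the skiplist used above. Hence the program is correct exactly when the counter machine has no such run. ∎

### Proof of Theorem 4

For (a), keep the insert of Section 2.2. Let contains use its arrays as a Turing machine tape of length H+1, blocking if it runs out of tape and failing if the machine halts.

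For the other cases, simulate a two-counter machine as above, with the strict decrement `assume a ≠ b; a := a.next[i]`. Fail when it halts. It suffices to prevent spontaneous increases while allowing arbitrarily long lists.

For (b), run the whole simulation on level 0. Add `assume i > 0 or q = tail` before the CAS in insert. This only removes runs, so insert still commits no violation. Level 0 now grows only at its end, which changes no counter.

For (c), recall that Harris's remove marks a node's next pointer before unlinking the node, and that a marked pointer never changes. Start all registers at the first node and follow only marked pointers. The registers then move along one fixed path with increasing keys, and the counters are exact distances on it. The path can be arbitrarily long: insert x_1 < … < x_m, let the method read x_1, and remove x_1,…,x_m in that order.

For (d), run the simulation on level 0 with n = 1.

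For (e), take n = 1 and keep the descents. After each descent, and for each counter, set q := a, scan with guard key(q) < key(b) ∧ i < ht(q), and assume q = b. This can succeed exactly when no new node has appeared between a and b. The work per level is bounded, and the check can always succeed when all nodes have height H. ∎
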